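# On the Rank and Kernel of Random Geometric Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the adjacency matrix $A$ of the random geometric graph on $n$ points of the $D$-dimensional torus, with connection radius $r$. For every fixed $D\ge2$ and $0<r<1/2$, we prove that $A$ is nonsingular with high probability. This is the analogue of the Costello–Tao–Vu theorem for a matrix generated by only $Dn$ independent coordinates. More generally, with high probability a fixed number $\lambda\ne-1$ is not an eigenvalue of $A$, and the corank of $A+I$ equals the number of pairs of adjacent twins. This corank is asymptotically Poisson when $D=2$, and is zero with high probability when $D\ge3$.

## 1. Introduction

Fix $D\ge2$ and $0<r<1/2$. Let $X_1,\dots,X_n$ be independent uniform points of the torus $\mathbb T=\mathbb R^D/\mathbb Z^D$. The random geometric graph $G$ has vertex set $[n]$, and distinct vertices $i,j$ are adjacent when the Euclidean distance on $\mathbb T$ between $X_i$ and $X_j$ is at most $r$. Let $A$ be its adjacency matrix.

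Whether a random discrete matrix is singular is a classical question. Komlós [15] proved that a matrix of independent fair bits is nonsingular with high probability. Costello, Tao and Vu [6] proved the symmetric version, and Campos, Jenssen, Michelen and Sahasrabudhe [5] obtained an exponential bound for symmetric sign matrices. The Erdős–Rényi graph becomes nonsingular when its isolated vertices disappear [7, 2]. Below that point its corank has a combinatorial description, found by DeMichele, Glasgow and Moreira [8] and extended by Glasgow, Kwan, Sah and Sawhney [11]. Huang [14] and Mészáros [16] proved nonsingularity for random regular graphs of fixed degree at least three.

Much less is known for geometric graphs. At fixed radius, the spectrum of $A/n$ approximates that of a compact integral operator; see Bordenave [4], and Adhikari, Adler, Bobrowski and Rosenthal [1] for the normalized Laplacian. These results locate the outlying eigenvalues, but cannot tell whether an eigenvalue is exactly zero.

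One source of exact eigenvalues is well understood. A *twin pair* consists of two adjacent vertices with the same neighbors among the remaining vertices. Let $\operatorname{tw}(G)$ be the number of twin pairs, and let the *twin space* $\mathcal T(G)$ be the span of the vectors $e_i-e_j$ over these pairs. Then

$$\ker(A+I)\supseteq\mathcal T(G).\tag{1.1}$$

The resulting spectral peaks were studied by Blackwell, Edmondson-Jones and Jordan [3], Nyberg, Gross and Bassler [17], and Dettmann and Knight [9]. Recently, Haber, Mirabi and Shelah [12, Theorem 1.1] proved that for $D=2$ and every $0<r<1/2$,

$$\operatorname{tw}(G)\xrightarrow{\ d\ }\operatorname{Poisson}\big(\pi/(16r^2)\big).\tag{1.2}$$

These works give lower bounds on multiplicities. They leave open whether (1.1) is an equality and whether $A$ is singular. We know of no earlier answer to either question in any dimension $D\ge2$. We answer both.

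**Theorem 1.1 (Rank of $A$).** *With probability $1-o(1)$, the matrix $A$ is nonsingular.*

**Theorem 1.2 (Kernel of $A-\lambda I$).** *Fix $\lambda\in\mathbb R$. With probability $1-o(1)$:*

1. *if $\lambda\ne-1$, then $A-\lambda I$ is nonsingular;*
2. *if $\lambda=-1$, then $\ker(A+I)=\mathcal T(G)$, and this space has dimension $\operatorname{tw}(G)$.*

**Corollary 1.3 (Rank of $A+I$).** *If $D=2$, the corank of $A+I$ converges in distribution to a Poisson variable of mean $\pi/(16r^2)$. If $D\ge3$, then $A+I$ is nonsingular with probability $1-o(1)$.*

**Remark 1.** The radius is fixed throughout, and we do not determine the threshold for singularity when $r\to0$. The number $\lambda$ is also fixed in advance, so Theorem 1.2 does not assert that the spectrum is simple.

### 1.1. Additional Results

The proof has two ingredients which may be useful elsewhere. The first applies to all eigenvalues at once.

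**Theorem 1.4 (Characterization of sparse eigenvectors).** *There is $\delta>0$ such that, with probability $1-o(1)$, every eigenvector of $A$ with at most $\delta n$ nonzero entries lies in $\mathcal T(G)$.*

The second replaces the Littlewood–Offord inequality, which does not apply because a new row of $A$ is determined by a single point. Let $\chi$ be the indicator of the ball of radius $r$ about $0\in\mathbb T$. For $v\in\mathbb R^n$ put

$$F_v(w)=\sum_{i}v_i\,\chi(w-X_i),\qquad \nu(v)=\operatorname{vol}\{w\in\mathbb T:F_v(w)\ne0\}.$$

Thus $\nu(v)$ is the probability that the row of a new point is not orthogonal to $v$.

**Theorem 1.5 (Anti-concentration).** *There are $c_0,\gamma\in(0,1)$ such that the function*

$$\psi(s)=\max\Big\{c_0s^{D/(D+1)},\ \frac{s}{s+\gamma^2(1-s)}\Big\},\qquad 0\le s\le1,$$

*has the following property. For every $\varepsilon>0$, with probability $1-e^{-\Omega(n)}$, every $v\in\mathbb R^n$ satisfies*

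$$\nu(v)\ge\psi\big(|\operatorname{supp}v|/n\big)-\varepsilon .$$

The function $\psi$ is continuous and increasing, with $\psi(0)=0$ and $\psi(1)=1$. The vector $v$ may depend arbitrarily on the points.

### 1.2. Notation

We write $\|x-y\|$ for distance on $\mathbb T$, and $\mathbf e(y)=\exp(2\pi\sqrt{-1}\,y)$. Fourier coefficients are indexed by $\xi\in\mathbb Z^D$. Positive constants $c,C$ depend only on $D$ and $r$ unless indicated. Asymptotic notation may depend on all fixed parameters. "With high probability" means with probability $1-o(1)$.

For a subspace $V\subseteq\mathbb R^n$, let $\nu(V)$ be the volume of the set of $w$ such that $F_v(w)\neq0$ for some $v\in V$. Let $\operatorname{supp}V$ be the union of the supports of the vectors in $V$. A generic vector of $V$ has exactly this support.

### 1.3. Outline

Section 2 gives an overview. Section 3 treats sparse vectors and proves Theorem 1.4. Section 4 proves Theorem 1.5 and applies it to dense kernel vectors. Section 5 proves the main theorems. The geometric estimates are proved in Appendix A.

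## 2. Technical Overview

### 2.1. Small Domain

Call $v$ *silent* if $F_v(X_j)=0$ for every $j\notin\operatorname{supp}v$. Every eigenvector of $A$ is silent. The row-by-row elimination argument of [8, Section 4.2] shows that a sparse silent vector has small $\nu(v)$. On the other hand, $F_v$ jumps across the sphere about each point of the support, which bounds $\nu(v)$ from below. The two bounds are compatible only when the spheres nearly cancel in pairs, and such pairs turn out to be twins.

### 2.2. Large Domain

To prove Theorem 1.5 we compare $F_v$ at points a distance $K/n$ apart. As in Halász's method [13], we pass to characteristic functions. Up to a small error, only exponentially many choices of phases then remain. The Fourier decay of the sphere gives a deviation bound strong enough for a union bound over them.

Next we compare two operations which can lower the nullity. Deleting a random column does so with probability $s$, the fraction of coordinates in the support of the kernel. Adding a fresh row does so with probability at least about $\psi(s)$, which exceeds $s$. By exchangeability, the two operations produce the same ensemble at consecutive sizes. This gives a contraction for an exponential moment of the nullity.

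The gain vanishes when $s$ is near $1$. There we use the fact that an index in the supports of both the left and right kernels gives a row which failed to raise the rank. This step adapts [8, Section 4.3], which builds on Ferber, Kwan and Sauermann [10].

### 2.3. Overview of Theorem 1.2

The contraction controls matrices with extra rows and columns coming from different points. To return to the symmetric matrix we expose vertices in order, as in [6]. That paper uses a quadratic Littlewood–Offord inequality, proved by decoupling the entries of one row. We add two vertices at once and apply the same Cauchy–Schwarz decoupling to their positions, so that no quadratic inequality is needed.

## 3. The Small Domain

Call a pair $\{i,j\}$ *close* if $\|X_i-X_j\|\le n^{-0.9}$. This section proves the following strengthening of Theorem 1.4.

**Proposition 3.1 (Sparse silent vectors).** *There is $\delta>0$ such that the following holds with high probability. The close pairs are disjoint, and every silent vector with at most $\delta n$ nonzero entries is a linear combination of vectors $e_i-e_j$ with $\{i,j\}$ a close twin pair.*

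If $\{i,j\}$ is any twin pair, then $e_i-e_j$ is silent. So on this event all twin pairs are close, and $\dim\mathcal T(G)=\operatorname{tw}(G)$.

### 3.1. Definitions and Lemmas

Let $u=(1,0,\dots,0)\in\mathbb R^D$. For $\ell>0$ define

$$\Delta_\ell(z)=\chi(z+\ell u)-\chi(z),\qquad W_\ell^\pm=\{\Delta_\ell=\pm1\},\qquad W_\ell=W_\ell^+\cup W_\ell^- .$$

Let $\alpha$ be the volume of the ball of radius $r$ in $\mathbb R^{D-1}$. For $y$ uniform in that ball, let $\mu^\pm$ be the law on $\mathbb T$ of $(\mp\sqrt{r^2-|y|^2},\,y)$. Put $\mu=(\mu^++\mu^-)/2$.

**Lemma 3.2 (Thin shells).** *There are constants $\ell_0,C_0>0$ and $\gamma\in(0,1)$, and an even function $g:\mathbb T\to[0,\infty]$ with $\operatorname{vol}\{g>y\}\le C_0y^{-2}$ for all $y>0$, such that the following hold for $0<\ell\le\ell_0$.*

(a) *$\alpha\ell\le\operatorname{vol}W_\ell\le2\alpha\ell$. The same bounds hold for the symmetric difference of any two balls of radius $r$ whose centers are at distance $\ell$.*

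(b) *$\operatorname{vol}\big(W_\ell\cap(W_\ell+z)\big)\le C_0\min\{\ell^2g(z),\ \ell^2/\|z\|+\ell^{3/2}\}$.*

(c) *For $\xi\ne0$, we have $|\widehat{1_{W^\pm_\ell}}(\xi)|\le C_0\ell(|\xi|^{-1/2}+\ell^2)$ and $|\hat\mu(\xi)|\le\min\{\gamma,C_0|\xi|^{-1/2}\}$.*

(d) *For Lipschitz $f$, we have $\|f*1_{W_\ell}-2\alpha\ell\,f*\mu\|_\infty\le C_0\ell^2(\|f\|_\infty+\operatorname{Lip}f)$.*

The proof is in Appendix A. For $S\subseteq[n]$, let $V_S$ be the space of vectors $v$ supported in $S$ with $F_v(X_j)=0$ for all $j\notin S$. Put $h(s)=32s\log(e/s)$, which is increasing on $(0,1]$.

**Lemma 3.3 (Elimination).** *For $1\le k\le n/2$,*

$$\Pr\big[\exists S:\ |S|=k,\ \nu(V_S)>h(k/n)\big]\le(k/en)^k .$$

*Proof.* We may assume that $p=h(k/n)<1$. Fix $S$, condition on its points, and reveal the other points one at a time. Let $V^{(j)}$ be the space of vectors $v$ supported in $S$ such that $F_v$ vanishes at the first $j$ revealed points. Given the past, the dimension drops at the next step with probability $\nu(V^{(j)})$.

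If $\nu(V_S)>p$, then all these probabilities exceed $p$, since $V^{(j)}\supseteq V_S$. The dimension drops at most $k$ times. By stochastic domination and the Chernoff bound,

$$\Pr[\nu(V_S)>p]\le\Pr[\operatorname{Bin}(n-k,p)\le k]\le e^{-pn/16}=(k/en)^{2k}.$$

There are at most $(en/k)^k$ choices of $S$. ∎

Summing over $k$, with high probability every silent vector satisfies

$$\nu(v)\le h\big(|\operatorname{supp}v|/n\big)\qquad\text{if }1\le|\operatorname{supp}v|\le n/2.\tag{3.1}$$

For lower bounds, note that if $F_v(w+\ell u)\ne F_v(w)$, then one of these two values is nonzero. Hence

$$2\nu(v)\ge\operatorname{vol}\Big\{w:\sum_iv_i\Delta_\ell(w-X_i)\ne0\Big\}\ge\sum_{i\in\operatorname{supp}v}\operatorname{vol}U_i,\tag{3.2}$$

where $U_i$ is the part of $W_\ell+X_i$ lying in no $W_\ell+X_j$ with $j\in\operatorname{supp}v\setminus\{i\}$.

### 3.2. Small Case 1

**Lemma 3.4.** *With high probability, the conclusion of Proposition 3.1 holds for supports of size at most $n^{0.01}$.*

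*Proof.* Say that a vertex outside $\{i,j\}$ *separates* this pair if it is adjacent to exactly one of $i,j$. Given the position of that vertex, the probability that $\{i,j\}$ is close and is separated by it is at most $Cn^{-1.8}n^{-0.9}$, by Lemma 3.2(a). With high probability:

1. no point has two other points within distance $n^{-0.8}$;
2. no vertex separates two disjoint close pairs;
3. no vertex of a close pair separates a close pair disjoint from it.

Indeed, the expected numbers of violations are $O(n^{3-3.2})$, $O(n^{5-5.4})$ and $O(n^{4-4.5})$. Assume these properties and (3.1). By property 1, close pairs are disjoint.

Let $v\ne0$ be silent with support $S$ of size at most $n^{0.01}$. Then $\nu(v)\le n^{-0.98}$. Fix $i\in S$.

Suppose that $i$ has no close partner in $S$, and take $\ell=n^{-0.95}$. By Lemma 3.2(b), the other shells cover a part of $W_\ell+X_i$ of volume at most $C\ell n^{-0.04}$. Then (3.2) gives $\nu(v)\ge\alpha\ell/4$, a contradiction. So $i$ has a close partner $i'\in S$.

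Suppose next that $v_i+v_{i'}\ne0$, and take $\ell=n^{-0.85}$. All points other than $X_{i'}$ are further than $n^{-0.8}$ from $X_i$. The shells of $S\setminus\{i,i'\}$ therefore cover a part of $W_\ell+X_i$ of volume at most $C\ell n^{-0.04}$. Also $\Delta_\ell(w-X_i)=\Delta_\ell(w-X_{i'})$ outside a set of volume at most $4\alpha n^{-0.9}$. The sum in (3.2) thus equals $\pm(v_i+v_{i'})$ on a set of volume at least $\alpha\ell/2$, again a contradiction.

So $S$ is a disjoint union of close pairs, and $v$ takes opposite values on each. Suppose that $j$ separates one of these pairs, say $\{i,i'\}$. Then $j\notin S$ by property 3, and $j$ separates no other close pair by property 2. This gives $F_v(X_j)=\pm v_i\ne0$, although $v$ is silent. Hence all these pairs are twin pairs. ∎

### 3.3. Small Case 2

**Lemma 3.5.** *There is $\delta>0$ such that, with high probability, no silent vector has support size in $[n^{0.01},\delta n]$.*

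*Proof.* Write $g_{ij}=g(X_i-X_j)$ for $i\ne j$. With high probability:

1. $\#\{j:g_{ij}>y\}\le C(n/y^2+\log n)$ for all $i$ and all $y>0$;
2. $\#\{(i,j):g_{ij}>y\}\le n^2\log^2n/y^2$ for every power of two $y\in[1,n^2]$.

The first statement follows from the Chernoff bound at powers of two in $[1,n]$, together with monotonicity. The second follows from Markov's inequality, since each of the $O(\log n)$ values of $y$ fails with probability $O(\log^{-2}n)$.

Let $v$ have support $S$ of size $k\in[n^{0.01},\delta n]$. Choose a power of two $Q$ with $2n\log n/\sqrt k\le Q<4n\log n/\sqrt k$. By statement 2, at least $3k/4$ indices $i\in S$ satisfy $\max_jg_{ij}\le Q$. For these indices, statement 1 gives

$$\sum_{j\in S\setminus\{i\}}g_{ij}\le\int_0^Q\min\Big\{k,\frac{Cn}{y^2}+C\log n\Big\}dy\le\Lambda:=C'\Big(\sqrt{nk}+\frac{n\log^2n}{\sqrt k}\Big).$$

Take $\ell=\alpha/(2C_0\Lambda)$. By Lemma 3.2, each such $i$ has $\operatorname{vol}U_i\ge\alpha\ell-C_0\ell^2\Lambda=\alpha\ell/2$. By (3.2),

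$$\nu(v)\ge c\min\Big\{\sqrt{\frac kn},\ \frac kn\cdot\frac{\sqrt k}{\log^2n}\Big\}.$$

If $\delta$ is small and $n$ is large, this exceeds $h(k/n)$. By (3.1), $v$ is not silent. ∎

Lemmas 3.4 and 3.5 prove Proposition 3.1, and with it Theorem 1.4.

## 4. The Large Domain

### 4.1. Proof of Theorem 1.5

We take $\gamma$ from Lemma 3.2. The constant $c_0$ is fixed by the next lemma.

**Lemma 4.1 (Expansion).** *If $c_0$ is small enough, then for every $f:\mathbb T\to[0,1]$ with $\int f=s$ and every $0<\tau\le s$,*

$$\operatorname{vol}\{f*\mu\ge\tau\}\ge(1-\tau/s)^2\,\psi(s).$$

*Proof.* We have $|\hat f(\xi)|\le s$ and $\sum_\xi|\hat f(\xi)|^2\le s$. By Parseval's identity and Lemma 3.2(c),

$$\|f*\mu\|_2^2\le s^2+\gamma^2(s-s^2).$$

Splitting the frequencies at $|\xi|=R:=s^{-1/(D+1)}$ also gives

$$\|f*\mu\|_2^2\le CR^Ds^2+Cs/R\le Cs^{1+1/(D+1)}.$$

So $\|f*\mu\|_2^2\le s^2/\psi(s)$. The integral of $f*\mu$ over $\{f*\mu\ge\tau\}$ is at least $s-\tau$, and Cauchy–Schwarz finishes the proof. ∎

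Let $\Phi_R$ be the Fejér kernel of order $R$ on $\mathbb T$. It is a nonnegative trigonometric polynomial of integral $1$. Its Fourier coefficients lie in $[0,1]$, and each tends to $1$ as $R\to\infty$. For $\ell=K/n$ and $\phi\in\mathbb R/\mathbb Z$, put

$$f_\phi=\mathbf e(\phi\Delta_\ell)=1+(\mathbf e(\phi)-1)1_{W_\ell^+}+(\mathbf e(-\phi)-1)1_{W_\ell^-},\qquad \bar f_\phi=\Phi_R*f_\phi .$$

Both functions have modulus at most $1$.

**Lemma 4.2 (Smoothing).** *For all $K,\zeta>0$ there is $R_0$ such that the following holds for all fixed $R\ge R_0$ and $L>0$, and all large $n$. With probability at least $1-e^{-n}$,*

$$\Big|\int\Gamma(w)\Big(\prod_if_{\phi_i}(w-X_i)-\prod_i\bar f_{\phi_i}(w-X_i)\Big)dw\Big|\le\zeta\tag{4.1}$$

*for all phases $\phi_1,\dots,\phi_n$ and all $L$-Lipschitz functions $\Gamma:\mathbb T\to[0,1]$.*

*Proof.* Put $k_\phi=n(f_\phi-\bar f_\phi)$. By Lemma 3.2(a) there is $C_K$, independent of $R$ and $L$, such that

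$$\|k_\phi\|_1\le C_K,\qquad\|\bar f_\phi-\bar f_{\phi'}\|_1\le\|f_\phi-f_{\phi'}\|_1\le C_K|\phi-\phi'|/n .$$

We have $\hat k_\phi=n(1-\hat\Phi_R)\hat f_\phi$, which vanishes at $\xi=0$. By Lemma 3.2(c), there are numbers $\omega_R\to0$, depending only on $K$ and $R$, such that $\sup_{\phi,\xi}|\hat k_\phi(\xi)|\le\omega_R$ for large $n$.

We discretize twice. First, rounding every phase to a multiple of $1/q$ changes the integral in (4.1) by at most $2C_K/q$. Choose $q=q(K,\zeta)$ to make this at most $\zeta/4$.

Second, by telescoping, the integral equals

$$\frac1n\sum_{j=1}^n\int P_j(w)H_j(w)k_{\phi_j}(w-X_j)\,dw,$$

where

$$P_j(w)=\prod_{i<j}f_{\phi_i}(w-X_i),\qquad H_j(w)=\Gamma(w)\prod_{i>j}\bar f_{\phi_i}(w-X_i).$$

Both $\|\bar f_\phi-1\|_\infty$ and $\operatorname{Lip}\bar f_\phi$ are $O_{K,R}(1/n)$. So the map $(j/n,w)\mapsto H_j(w)$, interpolated linearly to $[0,1]\times\mathbb T$, is bounded by $1$ and has Lipschitz constant $O_{K,R,L}(1)$. By the Arzelà–Ascoli theorem, there is a finite deterministic family $\mathcal H$ of functions bounded by $1$, independent of $n$, which approximates every such map uniformly to within $\zeta/(4C_K)$. Replacing the map by its approximation costs at most $\zeta/4$.

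Now fix one of the $q^n$ phase vectors and one $H\in\mathcal H$, and set

$$I_j=\Big|\int P_j(w)H(j/n,w)k_{\phi_j}(w-X_j)\,dw\Big|\le C_K .$$

The function $P_j$ depends only on $X_1,\dots,X_{j-1}$. Parseval's identity in the variable $X_j$ gives $\mathbb E[I_j^2\mid X_1,\dots,X_{j-1}]\le\omega_R^2$. Thus $I_j>\zeta/4$ has conditional probability at most $p=16\omega_R^2/\zeta^2$.

If $\frac1n\sum_jI_j>\zeta/2$, then at least $\zeta n/(4C_K)$ indices have $I_j>\zeta/4$. For $p\le1$, this has probability at most $2^np^{\zeta n/(4C_K)}$. Choose $R_0$ so that $2q\,p^{\zeta/(4C_K)}\le e^{-2}$ for all $R\ge R_0$. The total failure probability is then at most $|\mathcal H|e^{-2n}\le e^{-n}$. ∎

*Proof of Theorem 1.5.* Define

$$J(x)=\int_0^1\exp\big(-x(1-\cos2\pi y)/2\big)\,dy,$$

which decreases to $0$ as $x\to\infty$. Choose parameters in the following order.

- Choose $s_1\in(0,1)$ with $\psi(s_1)\le\varepsilon$.
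- Choose $\tau\in(0,s_1)$ with $(1-\tau/s)^2\psi(s/(1+\tau))\ge\psi(s)-\varepsilon/2$ on $[s_1,1]$.
- Put $\zeta=\varepsilon^2/12$, and choose an integer $m\ge1/\zeta$.
- Choose $K$ with $J(\alpha K\tau/2)\le\zeta$.
- Choose $R\ge\max_{1\le j\le m}R_0(jK,\zeta)$, and put $L=2\operatorname{Lip}(\Phi_R)/\tau$.

For $S\subseteq[n]$ let $\rho_S=\frac1n\sum_{i\in S}\Phi_R(\cdot-X_i)$. Hoeffding's inequality, applied to the finitely many Fourier coefficients of $\rho_{[n]}$, gives $\rho_{[n]}\le1+\tau$ with probability $1-e^{-\Omega(n)}$. Assume this, and assume (4.1) for each $\ell=jK/n$ with $1\le j\le m$.

Let $v$ have support $S$ of size $sn$. We may assume $s\ge s_1$. Put $\mathcal R=\{\rho_S*\mu\ge\tau\}$. Lemma 4.1, applied to $\rho_S/(1+\tau)$, gives $\operatorname{vol}\mathcal R\ge\psi(s)-\varepsilon/2$. It remains to show that $\mathcal R_0=\mathcal R\cap\{F_v=0\}$ has volume at most $\varepsilon/2$.

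Apply Cauchy–Schwarz to the function $\frac1m\sum_{j=1}^m1_{\mathcal R_0}(w+jKu/n)$. This gives

$$(\operatorname{vol}\mathcal R_0)^2\le\frac1m+\max_{1\le j\le m}\operatorname{vol}\{w\in\mathcal R:F_v(w+jKu/n)=F_v(w)\}.\tag{4.2}$$

Fix $j$ and let $\ell=jK/n$. The function $\Gamma=\min\{1,(2\rho_S*\mu/\tau-1)_+\}$ is $L$-Lipschitz. It equals $1$ on $\mathcal R$ and vanishes where $\rho_S*\mu\le\tau/2$. For real $y$,

$$\prod_if_{yv_i}(w-X_i)=\mathbf e\big(y(F_v(w+\ell u)-F_v(w))\big).$$

The average of this over $y\in[0,Y]$ tends, as $Y\to\infty$, to the indicator that $F_v(w+\ell u)=F_v(w)$. By (4.1), the volume on the right of (4.2) is therefore at most

$$\zeta+\limsup_{Y\to\infty}\int\Gamma(w)\,\frac1Y\int_0^Y\prod_{i\in S}|\bar f_{yv_i}(w-X_i)|\,dy\,dw.\tag{4.3}$$

Let $p=\Phi_R*1_{W_\ell}$, which is at most $1/2$ for large $n$. The number $\bar f_\phi-1$ has real part $-p(1-\cos2\pi\phi)$ and squared modulus at most $2p^2(1-\cos2\pi\phi)$. Hence

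$$|\bar f_\phi|\le\exp\big(-p(1-\cos2\pi\phi)/2\big).$$

Fix $w$ with $\Gamma(w)>0$, and put $p_i=p(w-X_i)$ and $P=\sum_{i\in S}p_i$. By Lemma 3.2(d), uniformly in $S$ and $w$,

$$P=2\alpha jK\,(\rho_S*\mu)(w)+o(1)\ge\alpha K\tau/2.$$

By convexity, the product in (4.3) is at most

$$\sum_{i\in S}\frac{p_i}{P}\exp\big(-P(1-\cos2\pi yv_i)/2\big).$$

Since $v_i\ne0$ on $S$, its average over $y$ tends to $J(P)\le\zeta$. By dominated convergence, (4.3) is at most $2\zeta$. So (4.2) gives $(\operatorname{vol}\mathcal R_0)^2\le3\zeta=\varepsilon^2/4$. ∎

### 4.2. Large Case 1

From now on $\lambda$ is fixed and the number $t$ of vertices varies. Let $G_t$ be the graph on $X_1,\dots,X_t$, with adjacency matrix $A_t$. Put $\mathcal T_t=\mathcal T(G_t)$ if $\lambda=-1$, and $\mathcal T_t=\{0\}$ otherwise.

Take further independent uniform points $Y_1,Y_2,Y_1',Y_2'$. For $0\le a,b\le2$, define the *bordered matrix* $M_t^{a,b}$ as follows. Its rows are indexed by $X_1,\dots,X_t,Y_1,\dots,Y_a$, and its columns by $X_1,\dots,X_t,Y_1',\dots,Y_b'$. Its upper left block is $A_t-\lambda I$, and every other entry is $\chi(x-y)$, where $x$ and $y$ are the row and column points. Its transpose is a bordered matrix of type $(b,a)$. For vectors indexed by the columns, $F_v$ and $\nu$ refer to the $t+b$ column points.

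Since $D/(D+1)<1$, we can fix $0<\sigma\le\min\{\delta,1/8\}$ with

$$\psi(s)>h(s)\qquad\text{for }0<s\le2\sigma.\tag{4.4}$$

For $M=M_t^{a,b}$, let $\ker_0M$ be the span of the kernel vectors with at most $\sigma t$ nonzero entries. Define the *essential nullity*

$$\kappa(M)=\dim\ker M-\dim\ker_0M .$$

**Lemma 4.3 (The sparse kernel).** *With high probability, $\ker_0M_t^{a,b}=\mathcal T_t\times\{0\}$ and $\dim\mathcal T_{t+1}=\dim\mathcal T_t$.*

*Proof.* With probability $1-O(t^{1-1.8}+t^{2-2.7})$, none of $X_{t+1},Y_1,Y_2,Y_1',Y_2'$ is within $t^{-0.9}$ of another point, or separates a pair at distance at most $t^{-0.9}$. Assume this. Assume also the conclusion of Proposition 3.1 for $G_{t+1}$ and for each sample $\{X_1,\dots,X_t\}\cup\mathcal Y$ with $\mathcal Y\subseteq\{Y_1',Y_2'\}$.

All twin pairs are close, so $G_t$ and $G_{t+1}$ have the same twin pairs. No $Y_j$ separates one of them, so $\mathcal T_t\times\{0\}\subseteq\ker_0M_t^{a,b}$.

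Conversely, let $v$ be a kernel vector with at most $\sigma t$ nonzero entries, and let $\mathcal Y$ be the set of extra columns in its support. Then $v$ is silent for the sample $\{X_1,\dots,X_t\}\cup\mathcal Y$, so it is a combination of differences of close twins. This forces $\mathcal Y=\emptyset$ and $v\in\mathcal T(G_t)$. Finally $0=(A_t-\lambda I)v=-(1+\lambda)v$, so $v\in\mathcal T_t$. ∎

Lemma 4.3 does not give an exponentially small failure probability, which we need in order to handle exponential moments. The following weaker property does. For $0<\varepsilon<\sigma/10$, call $M=M_t^{a,b}$ *$\varepsilon$-good* if

- $|\operatorname{supp}\ker_0M|\le\varepsilon t$ and $\nu(\ker_0M)\le\varepsilon$;
- every $v\in\mathbb R^{t+b}$ satisfies $\nu(v)\ge\psi(|[t]\cap\operatorname{supp}v|/t)-\varepsilon$.

**Lemma 4.4 (Large Case 1).** *There is $c(\varepsilon)>0$ such that, for all $0\le a,b\le 2$ and large $t$, the matrix $M_t^{a,b}$ is $\varepsilon$-good with probability at least $1-e^{-c(\varepsilon)t}$.*

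*Proof.* We apply the earlier results to the $n=t+b$ column points. The second condition follows from Theorem 1.5 and the uniform continuity of $\psi$.

For the first, choose $\varepsilon'<\varepsilon$ with $h(3\varepsilon')\le\varepsilon$. By (4.4), the minimum $\omega$ of $\psi-h$ on $[\varepsilon'/2,2\sigma]$ is positive. With probability $1-e^{-\Omega(t)}$, Theorem 1.5 holds with error $\omega/2$, and Lemma 3.3 gives $\nu(V_S)\le h(|S|/n)$ whenever $\varepsilon't\le|S|\le n/2$.

A kernel vector lies in $V_S$ whenever $S$ contains its support and all the extra columns. If a kernel vector $v$ had support size in $[\varepsilon't,\sigma t]$, then the smallest such $S$, with $s=|S|/n$, would give

$$\psi(s)-\omega/2-o(1)\le\nu(v)\le h(s),$$

which is impossible. So all kernel vectors with support size at most $\sigma t$ have support size below $\varepsilon't$. As $2\varepsilon'<\sigma$, they form a subspace, which must be $\ker_0M$.

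Taking a generic vector gives $|\operatorname{supp}\ker_0M|\le\varepsilon't$. Thus $\ker_0M\subseteq V_S$ for some $S$ of size $\lceil2\varepsilon't\rceil$, and $\nu(\ker_0M)\le h(3\varepsilon')\le\varepsilon$. ∎

### 4.3. Large Case 2

**Proposition 4.5 (Large Case 2).** *With high probability, the kernels of $M_t^{1,0}$, $M_t^{1,1}$ and $M_t^{2,2}$ all have dimension $\dim\mathcal T_t$.*

Fix $(a,b)\in\{(0,0),(0,1),(1,2)\}$. The three matrices in the proposition are the matrices $M_t^{a+1,b}$. The main step is the following lemma.

**Lemma 4.6 (Contraction).** *There are $\varepsilon_0,C>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$ and $1<\theta\le2$. Suppose that*

$$\mathbb E\,\theta^{2\kappa(M)}=o\big(e^{c(\varepsilon)t}\big)\qquad\text{for }M=M_t^{a,b}\text{ and }M=M_t^{a+1,b}.\tag{4.5}$$

*Then $\limsup_t\mathbb E\,\theta^{\kappa(M_t^{a+1,b})}\le1+C\varepsilon$, and $\mathbb E\,\theta^{\kappa(M_t^{a,b})}$ is bounded in $t$.*

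*Proof of Proposition 4.5, assuming Lemma 4.6.* Choose $\theta_1\in(1,2]$ with $\theta_1^2<e^{c(\varepsilon_0)}$. Since $\kappa(M)\le t+2$, condition (4.5) holds for $\varepsilon_0$ and $\theta_1$. So $\mathbb E\,\theta_1^{\kappa(M)}$ is bounded for both families of matrices.

It follows that (4.5) holds for $\theta=\sqrt{\theta_1}$ and every $\varepsilon\le\varepsilon_0$. Therefore $\mathbb E\,\theta^{\kappa(M_t^{a+1,b})}\to1$, and $\kappa(M_t^{a+1,b})=0$ with high probability. Now apply Lemma 4.3. ∎

*Proof of Lemma 4.6.* Constants in this proof do not depend on $\varepsilon$ or $\theta$. Write

$$M_t=M_t^{a,b},\qquad\kappa_t=\kappa(M_t),\qquad Z_t=\mathbb E\,\theta^{\kappa(M_t^{a+1,b})},\qquad\eta=1-1/\theta\le\tfrac12 .$$

Let $\mathcal G_t$ be the event that $M_t$ and its transpose are $\varepsilon$-good, and write $\mathbb E_t[\,\cdot\,]=\mathbb E[\,\cdot\,1_{\mathcal G_t}]$. This event is invariant under permutations of $X_1,\dots,X_t$. By (4.5), Lemma 4.4 and Cauchy–Schwarz, the complements of $\mathcal G_t$ and $\mathcal G_{t-1}$ contribute $o(1)$ to all the exponential moments below. Define

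$$S_t=[t]\cap\big(\operatorname{supp}\ker M_t\setminus\operatorname{supp}\ker_0M_t\big),\qquad s_t=|S_t|/t,\qquad\nu_t=\nu(\ker M_t)-\nu(\ker_0M_t).$$

**Step 1: Deleting a column and adding a row.** Let $N$ be obtained from $M_t$ either by deleting the column $X_t$ or by adding the row $Y_{a+1}$. In the first case $N$ is distributed as $M_{t-1}^{a+1,b}$. In the second case $N=M_t^{a+1,b}$.

In either case, $\ker N$ is identified with the subspace of $\ker M_t$ on which one linear functional vanishes. On $\mathcal G_t$ we have $\ker_0N=\ker N\cap\ker_0M_t$, because $\varepsilon t\le\sigma(t-1)$. So $\kappa(N)=\kappa_t-1$ if the functional vanishes on $\ker_0M_t$ but not on $\ker M_t$, and $\kappa(N)=\kappa_t$ otherwise.

For the deleted column, the drop occurs exactly when $t\in S_t$. For the added row, it has conditional probability $\nu_t$. Using exchangeability in the first case, we obtain

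$$Z_{t-1}=\mathbb E_t\big[\theta^{\kappa_t}(1-\eta s_t)\big]+o(1),\qquad Z_t=\mathbb E_t\big[\theta^{\kappa_t}(1-\eta\nu_t)\big]+o(1).\tag{4.6}$$

Put $m_t=\mathbb E_t\theta^{\kappa_t}$. Up to $o(1)$, both $Z_{t-1}$ and $Z_t$ lie between $m_t/2$ and $m_t$. Hence

$$m_t\le2Z_t+o(1),\qquad m_{t-1}\le4Z_t+o(1).\tag{4.7}$$

**Step 2: The gain from expansion.** Work on $\mathcal G_t$. If $\kappa_t=0$, then $s_t=\nu_t=0$. If $\kappa_t\ge1$, some kernel vector has more than $\sigma t$ nonzero entries, so $s_t\ge\sigma/2$. Note that $\psi(s)-s\ge(1-\gamma^2)s(1-s)$. Applying goodness to a generic kernel vector gives, when $\kappa_t\ge1$,

$$\nu_t\ge\psi(s_t)-2\varepsilon\ge s_t+\beta(1-s_t)-2\varepsilon,\qquad\beta=(1-\gamma^2)\sigma/2.\tag{4.8}$$

Let $y_t=\mathbb E_t[\theta^{\kappa_t}(1-s_t)1_{\kappa_t\ge1}]$. By (4.6) and (4.8),

$$Z_t\le Z_{t-1}-\eta\beta y_t+2\eta\varepsilon m_t+o(1).\tag{4.9}$$

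**Step 3: Kernels with nearly full support.** We claim that

$$\mathbb E_t\big[\theta^{\kappa_t}1_{\kappa_t\ge2}\big]\le C(y_t+y_{t-1}+\varepsilon m_{t-1})+o(1).\tag{4.10}$$

Let $\kappa_t'=\kappa(M_t^\top)$. We have $\dim\ker M_t^\top=\dim\ker M_t-(b-a)$. By Lemma 4.3, it follows that $\kappa_t'\ge\kappa_t-1$ with high probability.

There is also a deterministic bound on $\mathcal G_t$. Consider the vectors of $\ker_0M_t^\top$ which vanish on the $a$ extra coordinates and whose restriction $v$ to $[t]$ satisfies $F_v(Y_j)=0$ for $j\le a$. They form a subspace of codimension at most $2a$. Since $A_t$ is symmetric, each of them gives a vector $(v,0)\in\ker_0M_t$. Thus $\kappa_t'\ge\kappa_t-a-b\ge\kappa_t-3$.

Consequently the event $\mathcal G_t\cap\{\kappa_t\ge2,\ \kappa_t'=0\}$ has probability $o(1)$, and $\kappa_t\le3$ on it. It contributes $o(1)$ to (4.10). The event $\{\kappa_t\ge2,\ s_t\le1-\sigma/4\}$ contributes at most $4y_t/\sigma$. There remains

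$$\mathcal E=\mathcal G_t\cap\{\kappa_t\ge2,\ \kappa_t'\ge1,\ s_t>1-\sigma/4\}.$$

On $\mathcal E$, the support of $\ker M_t^\top$ contains at least $\sigma t/2$ indices of $[t]$. So the set $S_t^*=S_t\cap\operatorname{supp}\ker M_t^\top$ has size at least $\sigma t/4$. By exchangeability,

$$\mathbb E[\theta^{\kappa_t}1_{\mathcal E}]\le\frac4\sigma\,\mathbb E\big[\theta^{\kappa_t}1_{\mathcal E}1_{t\in S_t^*}\big].$$

Suppose that $\mathcal E$ holds and $t\in S_t^*$. Deleting the column $X_t$ lowers the essential nullity by one. The row $X_t$ is a combination of the other rows, so deleting it afterwards does not change the kernel. Therefore $\kappa_{t-1}=\kappa_t-1\ge1$, and the row of $X_t$ is orthogonal to $\ker M_{t-1}$. Since $X_t$ is independent of the points defining $M_{t-1}$,

$$\mathbb E[\theta^{\kappa_t}1_{\mathcal E}]\le\frac8\sigma\,\mathbb E\big[\theta^{\kappa_{t-1}}1_{\kappa_{t-1}\ge1}\big(1-\nu(\ker M_{t-1})\big)\big]\le\frac8\sigma(y_{t-1}+2\varepsilon m_{t-1})+o(1).$$

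The last inequality uses (4.8). This proves (4.10).

**Step 4: The recursion.** The quantity $\theta^{\kappa_t}(1-\eta s_t)-1$ equals $0$ when $\kappa_t=0$, and equals $(\theta-1)(1-s_t)$ when $\kappa_t=1$. It is always at most $\theta^{\kappa_t}$. So (4.6), (4.7) and (4.10) give

$$Z_{t-1}-1\le C(y_t+y_{t-1})+C\varepsilon Z_t+o(1).$$

By (4.7) and (4.9), the same bound holds for $Z_t-1$, with a larger $C$. Add (4.9) at times $t$ and $t-1$, and insert the resulting lower bound on $y_t+y_{t-1}$. For some constants $c_1,C_1>0$, this yields

$$Z_t\le Z_{t-2}-\eta c_1(Z_t-1)+\eta C_1\varepsilon Z_t+o(1).$$

Choose $\varepsilon_0<\min\{\sigma/10,\ c_1/(2C_1)\}$. Since $Z_t\ge1$,

$$\big(1+\eta c_1/2\big)(Z_t-1)\le(Z_{t-2}-1)+\eta C_1\varepsilon+o(1).$$

Iterating along even and odd $t$ gives $\limsup(Z_t-1)\le2C_1\varepsilon/c_1$. The boundedness of $\mathbb E\,\theta^{\kappa_t}$ follows from (4.7). ∎

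## 5. Proof of Theorems 1.1 and 1.2 on the Rank and Kernel

Theorem 1.1 is the case $\lambda=0$ of Theorem 1.2. In this section, write $M_t=A_t-\lambda I$. Its kernel always contains $\mathcal T_t$. Call $t$ *regular* if $\ker M_t=\mathcal T_t$. We repeatedly use that $\dim\mathcal T_{t+1}=\dim\mathcal T_t$ with high probability.

**Lemma 5.1.** *With high probability, at least one of $t$ and $t+1$ is regular.*

*Proof.* By Proposition 4.5, we may assume that adding the row of $X_{t+1}$ to $M_t$ leaves a kernel of dimension $\dim\mathcal T_t$. If $t$ is not regular, this row lies outside the row space of $M_t$, and $\dim\ker M_t=\dim\mathcal T_t+1$. By symmetry, $\operatorname{rank}M_{t+1}=\operatorname{rank}M_t+2$. Thus $\dim\ker M_{t+1}=\dim\mathcal T_t$. ∎

Let $M_t^+$ be the Moore–Penrose inverse of $M_t$, and let $\mathbf a(x)=(\chi(x-X_i))_{i\le t}$. Define

$$\Sigma(x,y)=\chi(x-y)-\mathbf a(x)^\top M_t^+\mathbf a(y),\qquad q(x)=-\lambda-\mathbf a(x)^\top M_t^+\mathbf a(x).$$

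By Lemma 4.3, the vector $\mathbf a(x)$ of a fresh point is orthogonal to $\mathcal T_t$ with high probability. If $t$ is regular, it then lies in the range of $M_t$. Whenever the columns of $U$ and $V$ lie in this range, block elimination gives

$$\dim\ker\begin{pmatrix}M_t&U\\V^\top&E\end{pmatrix}=\dim\ker M_t+\dim\ker\big(E-V^\top M_t^+U\big).\tag{5.1}$$

The statements about $M_t^{1,1}$ and $M_t^{2,2}$ in Proposition 4.5 therefore imply

$$\Pr\big[t\text{ regular},\ \Sigma(Y_1,Y_1')=0\big]=o(1),\tag{5.2}$$

$$\Pr\big[t\text{ regular},\ \det\big(\Sigma(Y_i,Y_j')\big)_{i,j\le2}=0\big]=o(1).\tag{5.3}$$

**Lemma 5.2.** *The probability that $t$ is regular and $t+2$ is not is $o(1)$.*

*Proof.* By (5.1), up to probability $o(1)$ this event requires

$$\Sigma(X_{t+1},X_{t+2})^2=q(X_{t+1})\,q(X_{t+2}).$$

Condition on $X_1,\dots,X_t$. Let $p(x)$ be the principal complex square root of $q(x)$, and put

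$$E_\pm=\{(x,y)\in\mathbb T\times\mathbb T:\Sigma(x,y)=\pm p(x)p(y)\}.$$

The equation above says that $(X_{t+1},X_{t+2})\in E_+\cup E_-$.

By two applications of Cauchy–Schwarz, all four pairs $(Y_i,Y_j')$ lie in $E_+$ with probability at least $(\operatorname{vol}E_+)^4$. When they do, the matrix in (5.3) has rank at most one. The same holds for $E_-$. So (5.3) gives

$$\mathbb E\big[1_{t\text{ regular}}(\operatorname{vol}E_\pm)^4\big]=o(1).$$

By Jensen's inequality, $\mathbb E[1_{t\text{ regular}}\operatorname{vol}E_\pm]=o(1)$, as required. ∎

**Lemma 5.3.** *The probability that $t$ is regular and $t+3$ is not is $o(1)$.*

*Proof.* We discard events of probability $o(1)$. If $t$ is regular and $q(X_{t+1})\ne0$, then $t+1$ is regular by (5.1), and $t+3$ is regular by Lemma 5.2. By exchangeability, the same conclusion holds if $q(X_{t+2})\ne0$ or $q(X_{t+3})\ne0$.

If all three values vanish, the Schur complement of $M_t$ in $M_{t+3}$ has determinant

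$$2\,\Sigma(X_{t+1},X_{t+2})\,\Sigma(X_{t+1},X_{t+3})\,\Sigma(X_{t+2},X_{t+3}).$$

This is nonzero by (5.2), so $t+3$ is regular by (5.1). ∎

*Proof of Theorem 1.2.* By Lemma 5.1, with high probability $n-3$ or $n-2$ is regular. By Lemmas 5.2 and 5.3, $n$ is then regular with high probability. The equality $\dim\mathcal T(G)=\operatorname{tw}(G)$ was noted after Proposition 3.1. ∎

*Proof of Corollary 1.3.* For $D=2$, combine Theorem 1.2 with (1.2). For $D\ge3$, recall that with high probability every twin pair is close. By Lemma 3.2(a), the expected number of close twin pairs is at most

$$n^2\int_{\mathbb R^D}e^{-\alpha(n-2)|z|}\,dz=O(n^{2-D})=o(1).\qquad∎$$

## Appendix A. Proof of Lemma 3.2 on Thin Shells

These estimates are standard in the study of spherical averages. We include proofs for completeness. Take $\ell_0<\min\{r/2,\ 1/2-r\}$, so that the shell

$$N=\{w\in\mathbb R^D:r-\ell\le|w|\le r+\ell\}$$

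embeds in $\mathbb T$. It contains $W_\ell$.

**Parts (a) and (d).** Consider a line parallel to $u$ which meets the ball in a chord $[-x,x]$. If $2x\ge\ell$, then up to endpoints the line meets $W_\ell^+$ in $[-x-\ell,-x]$ and $W_\ell^-$ in $[x-\ell,x]$. If $2x<\ell$, it meets them in subsets of these intervals. Lines of the second kind have total cross-section $O(\ell^2)$. Writing $\mu_y^\pm$ for the translate of $\mu^\pm$ by $-yu$, we obtain

$$1_{W_\ell^\pm}(z)\,dz=\alpha\int_0^\ell\mu_y^\pm\,dy-\pi^\pm,\tag{A.1}$$

where $\pi^\pm$ is a positive measure of mass $O(\ell^3)$. This proves (d) and, after decreasing $\ell_0$, the bounds on $\operatorname{vol}W_\ell$. The statement for two arbitrary balls follows by rotation in $\mathbb R^D$.

**Part (c).** With respect to surface measure on the sphere of radius $r$, the density of $\mu^\pm$ is proportional to the Lipschitz function $(\mp z_1)_+$. In polar coordinates about the direction of $\xi$,

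$$\hat\mu^\pm(\xi)=\int_0^\pi\mathbf e(-r|\xi|\cos\vartheta)\,f_\xi(\vartheta)\,d\vartheta,$$

where $f_\xi$ is bounded and Lipschitz uniformly in $\xi$.

We use van der Corput's lemma [18, Chapter VIII, §1.2]. Suppose that $|\varphi^{(k)}|\ge c$ on an interval, where either $k=2$, or $k=1$ and $\varphi'$ is monotone. Then on that interval

$$\Big|\int\mathbf e(y\varphi)f\Big|\le C|y|^{-1/k}\big(\|f\|_\infty+\|f'\|_1\big).$$

Apply this with $k=2$ on the first and last quarters of $[0,\pi]$, and with $k=1$ on each middle quarter. It gives $|\hat\mu^\pm(\xi)|\le C|\xi|^{-1/2}$. Together with (A.1), this proves the bound for $1_{W_\ell^\pm}$.

Since $D\ge2$, the variable $\xi\cdot z$ has no atoms under $\mu$ when $\xi\ne0$. Hence $|\hat\mu(\xi)|<1$. By the decay just proved, the supremum over $\xi\ne0$ is also less than $1$.

**Part (b).** Let $\tilde z\in\mathbb R^D$ be a lift of $z$, and put $d=|\tilde z|$. We may assume $z\ne0$. Only the boundedly many lifts with $d\le2$ can have $N\cap(N+\tilde z)\ne\emptyset$.

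A point $w$ of this intersection satisfies

$$|2w\cdot\tilde z-d^2|=\big||w|^2-|w-\tilde z|^2\big|\le4r\ell .$$

So the cosine $x$ of the angle between $w$ and $\tilde z$ lies within $C\ell/d$ of $d/(2r)$. For a uniform direction, $x$ has density at most $C(1-|x|)^{-1/2}$ on $[-1,1]$. For real $x_0,x_1$ and $\varrho>0$,

$$\int_{|x-x_0|\le\varrho}|x-x_1|^{-1/2}dx\le C\varrho\,(|x_0-x_1|+\varrho)^{-1/2}.$$

Using this with $x_1=\pm1$ and integrating over the radius gives

$$\operatorname{vol}\big(N\cap(N+\tilde z)\big)\le\frac{C\ell^2}{d\sqrt{|d-2r|+\ell}}\le C\ell^2\Big(\frac1d+\frac1{\sqrt{|d-2r|+\ell}}\Big).$$

Sum over the lifts, each of which has $d\ge\|z\|$. Both bounds in (b) follow, with

$$g(z)=\sum_{\tilde z:\ |\tilde z|\le2}\Big(|\tilde z|^{-1}+\big||\tilde z|-2r\big|^{-1/2}\Big).$$

For $y\ge1$, the set $\{g>y\}$ has volume $O(y^{-D}+y^{-2})=O(y^{-2})$. For $y<1$ the required bound is trivial. ∎
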